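\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sdA}{{\rm sd}_{\mathcal A}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sm}{\smallsetminus}

\begin{document}

\title[Real-rootedness for antiprism triangulations]
{A short proof of real-rootedness for antiprism triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Athanasiadis, Brunink and Juhnke-Kubitzke proved that the
$h$-polynomial of the antiprism triangulation of a simplex is
real-rooted and has a nonnegative, real-rooted and interlacing
symmetric decomposition. This paper gives a short, self-contained
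proof of their theorem. The $h$-polynomial is refined by a recurrence
which involves only partial sums and multiplication by the variable,
and the induction reduces to adding vectors in a sector of the plane.

The same recurrence settles their conjectures that the local
$h$-polynomial of this triangulation is real-rooted and, together with
a criterion of Athanasiadis, that so is the $h$-polynomial of the
antiprism triangulation of any simplicial complex with nonnegative
$h$-vector.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Brenti and Welker~\cite{BW08} showed that barycentric subdivision turns
every simplicial complex with nonnegative $h$-vector into one whose
$h$-polynomial has only real roots. A close relative of barycentric
subdivision is the \emph{antiprism triangulation} $\sdA(\Delta)$ of a
complex $\Delta$, in which each face receives a small interior simplex
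in place of a barycenter. It goes back to Izmestiev and
Joswig~\cite{IJ03} and is known in distributed computing as the
chromatic subdivision~\cite{Ko12}.

Its face enumeration was developed by Athanasiadis, Brunink and
Juhnke-Kubitzke~\cite{ABJ22}. Let $\sigma_n$ be the simplex with $n$
vertices and let $h_n(x)$ be the $h$-polynomial of $\sdA(\sigma_n)$.
Our purpose is to give a simpler proof of their main theorem.

\begin{theorem}[{\cite[Theorems~1.2 and~5.2]{ABJ22}}]
\label{thm:main}
For all $n \in \NN$, the polynomial $h_n(x)$ has only real roots and
interlaces $h_{n+1}(x)$. For $n \ge 1$, its symmetric decomposition
with respect to $n-1$ is nonnegative, real-rooted and interlacing.
\end{theorem}

The idea is as follows. Start with the sequence $(1,x)$. Given a
sequence $(c_1,\dots,c_{2n})$, form the partial sums
$P_j = c_1 + \cdots + c_j$ and $S_j = c_j + \cdots + c_{2n}$, and take
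\[ (S_1,\dots,S_{n+1},\, xP_n,\dots,xP_{2n}) \]
as the next sequence. Then $h_n(x)$ is the sum of the first half of the
$n$th sequence. Now substitute for $x$ a point $z$ of the upper
half-plane. The vectors $1, z$ lie in counterclockwise order in a sector
of angle $\arg z < \pi$, and this property is preserved by the step
above. Hence $h_n(z) \ne 0$. The other assertions are read off from the
order of the vectors.

The closest earlier work is the original proof, the only other one known
to us, and the first halves of our sequences consist of polynomials
introduced there (see Remark~\ref{rem:compare}). In that proof the
inductive step produces one new term as the reciprocal of a sum. To fit
this term into an interlacing sequence, one translates several
interlacing relations under reciprocation and applies a transitivity
criterion and a lemma on weighted sums \cite[Lemma~2.2]{ABJ22}. The
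symmetric decomposition is then treated with Stanley's theory of local
$h$-polynomials~\cite{Sta92} and a theorem of Br\"and\'en and
Solus~\cite{BS21}. The second halves of our sequences make the
recurrence linear, so that no term needs separate treatment. We prove
Theorem~\ref{thm:main} from the definition of $\sdA(\Delta)$, using none
of these results and no topology.

With little extra work, the recurrence also yields Conjectures~5.8~(a)
and~1.1 of~\cite{ABJ22}, which to our knowledge have remained open.
Write $\ell_n(x)$ for the local $h$-polynomial of $\sdA(\sigma_n)$.

\begin{theorem} \label{thm:local}
For all $n \in \NN$, the polynomial $\ell_n(x)$ has only real roots and
interlaces $\ell_{n+1}(x)$.
\end{theorem}

\begin{theorem} \label{thm:general}
If a simplicial complex $\Delta$ has nonnegative $h$-vector, then
$h(\sdA(\Delta),x)$ has only real roots.
\end{theorem}

The Lefschetz property \cite[Theorem~1.3]{ABJ22} is a separate,
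algebraic result, since generalized by Adiprasito and
Yashfe~\cite{AY21}, and is not treated here.

Section~\ref{sec:pre} contains definitions and two elementary lemmas on
polynomials, and Section~\ref{sec:atriang} counts the faces of the
antiprism triangulation. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:simplex}. Sections~\ref{sec:local}
and~\ref{sec:general}, which are not needed for that proof, establish
Theorems~\ref{thm:local} and~\ref{thm:general}. Some remaining questions
appear in Section~\ref{sec:direct}.

\section{Preliminaries}
\label{sec:pre}

We write $\NN = \{0,1,2,\dots\}$ and $[n] = \{1,\dots,n\}$. The open
upper half-plane is denoted by $\HH$, and $\arg z$ is taken in $(0,\pi)$
for $z \in \HH$. The variable $x$ is often omitted.

\subsection{Simplicial complexes}

A \emph{simplicial complex} is a nonempty finite family $\Delta$ of
finite sets, its \emph{faces}, which contains all subsets of its
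members. Examples are the simplex $\sigma_n = 2^{[n]}$ and, for
$n \ge 1$, its boundary $\partial\sigma_n = \sigma_n \sm \{[n]\}$. If
the largest faces of $\Delta$ have $n$ elements, then its
\emph{$h$-polynomial} is
\begin{equation} \label{eq:hdef}
h(\Delta,x) \ = \ \sum_{G \in \Delta} x^{|G|} (1-x)^{n-|G|}.
\end{equation}
The coefficients of this polynomial form the \emph{$h$-vector} of
$\Delta$.

\subsection{Polynomials}

Let $p, q \in \RR[x]$ be nonzero and real-rooted, with roots
$s_1 \ge s_2 \ge \cdots$ and $t_1 \ge t_2 \ge \cdots$, respectively.
Then $p$ \emph{interlaces} $q$ if
$t_1 \ge s_1 \ge t_2 \ge s_2 \ge \cdots$ and
$\deg q - \deg p \in \{0,1\}$. Equivalently, in every interval
$(t,\infty)$ the number of roots of $q$ exceeds that of $p$ by $0$ or
$1$. The zero polynomial counts as real-rooted and as interlacing, in
both directions, with any real-rooted polynomial.

Suppose that $\deg p \le d$ and put $\tilde p(x) = x^d p(1/x)$. The
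\emph{symmetric decomposition} of $p$ with respect to $d$ is the
expression $p = a + xb$ with $x^d a(1/x) = a(x)$ and
$x^{d-1} b(1/x) = b(x)$. Since $\tilde p = a + b$, it is given by
\begin{equation} \label{eq:ab}
(x-1)\,a \ = \ x\tilde p - p, \qquad (x-1)\,b \ = \ p - \tilde p.
\end{equation}
As in~\cite{ABJ22}, it is called \emph{nonnegative, real-rooted and
interlacing} if $a$ and $b$ have nonnegative coefficients and only real
roots, and $\tilde p$ interlaces $p$.

We handle interlacing through values in $\HH$. This point of view, and
the substance of the next two lemmas, are classical; see
\cite[Section~3.13]{Fi06} and \cite[Section~7.8]{Bra15}. Full proofs are
included.

\begin{definition} \label{def:sectorial}
A sequence $(f_1,\dots,f_m)$ of polynomials with nonnegative
coefficients is \emph{sectorial} if, for every $z \in \HH$, the numbers
$f_1(z),\dots,f_m(z)$ are nonzero and have arguments
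$\alpha_1,\dots,\alpha_m \in \RR$ such that
\[ \alpha_1 \le \alpha_2 \le \cdots \le \alpha_m
   \le \alpha_1 + \arg z. \]
\end{definition}

Subsequences of a sectorial sequence are sectorial. Its terms have no
roots in $\HH$ and hence are real-rooted, and $\im(f_j/f_i) \ge 0$ on
$\HH$ whenever $i \le j$.

\begin{lemma} \label{lem:sector}
If $(f_1,\dots,f_m)$ is sectorial, then so are:
\begin{itemize}
\item[{\rm (a)}] $(f_2,\dots,f_m,xf_1)$;
\item[{\rm (b)}] $(f_1,g,f_m)$, where $g$ is a sum of one or more of the
$f_j$;
\item[{\rm (c)}] $(P_1,\dots,P_m,S_1,\dots,S_m)$, where
$P_j = f_1 + \cdots + f_j$ and $S_j = f_j + \cdots + f_m$.
\end{itemize}
\end{lemma}

\begin{proof}
Evaluate at $z \in \HH$. For (a), give $zf_1(z)$ the argument
$\alpha_1 + \arg z$.

A sum of nonzero complex numbers whose arguments lie in an interval of
length less than $\pi$ is nonzero and has an argument in that interval.
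This proves (b) and lets us take all arguments in (c) in
$[\alpha_1,\alpha_m]$. From $\arg P_j \le \alpha_{j+1}$ and
$P_{j+1} = P_j + f_{j+1}$ we get $\arg P_j \le \arg P_{j+1}$. From
$\alpha_j \le \arg S_{j+1}$ and $S_j = f_j + S_{j+1}$ we get
$\arg S_j \le \arg S_{j+1}$. Since $P_m = S_1$, part (c) follows.
\end{proof}

\begin{lemma} \label{lem:pick}
Let $p \ne 0$ be real-rooted with nonnegative coefficients and let
$q \in \RR[x]$ satisfy $\im(q/p) \ge 0$ on $\HH$.
\begin{itemize}
\item[{\rm (a)}] If $q$ has positive leading coefficient, then $q$ is
real-rooted and $p$ interlaces $q$. In particular, this holds if $(p,q)$
is sectorial.
\item[{\rm (b)}] If $q = (x-1)r$ for a polynomial $r$, then $r$ has
nonnegative coefficients and only real roots, and $(r,p)$ is sectorial
unless $r = 0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $R = q/p$. Its poles are real and nonpositive. Near a pole $s$ of
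order $k$ we have $R(z) \sim c(z-s)^{-k}$ for some real $c \ne 0$. As
$\arg(z-s)$ runs through $(0,\pi)$, the imaginary part of the right side
stays nonnegative only if $k = 1$ and $c < 0$. The same reasoning at
infinity shows that the polynomial part of $R$ is $Ax + B$ with
$A \ge 0$. Thus
\[ R(x) \ = \ Ax + B - \sum_s \frac{c_s}{x-s}, \qquad c_s > 0, \]
where $s$ runs through the poles.

For (a) we may assume that $R$ is not constant. Then $\im R > 0$ on
$\HH$, so $q$ is real-rooted. On the real line, $R$ has positive
derivative and jumps from $+\infty$ to $-\infty$ at each pole, and it is
positive for large $x$. Hence, read from the right, its zeros and poles
alternate, beginning with a zero. So $p$ interlaces $q$.

For (b) we have $R(1) = 0$, and therefore
\[ \frac{r(x)}{p(x)} \ = \ \frac{R(x) - R(1)}{x-1} \ = \
   A + \sum_s \frac{c_s}{1-s} \cdot \frac{1}{x-s}. \]
Each $p(x)/(x-s)$ has nonnegative coefficients, hence so does $r$. At
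$z \in \HH$, every nonzero term on the right has argument in
$[-\arg z, 0]$, because $s \le 0$. Unless $r = 0$, the sum is therefore
nonzero with argument in that interval. Thus $(r,p)$ is sectorial and
$r$ is real-rooted.
\end{proof}

\section{The antiprism triangulation}
\label{sec:atriang}

We use the combinatorial description of \cite{Ko12} and
\cite[Definition~4.1]{ABJ22}.

\begin{definition} \label{def:sdA}
The vertices of $\sdA(\Delta)$ are the pairs $(F,v)$ with
$v \in F \in \Delta$. A set of vertices is a face if any two of its
elements can be written as $(F,v)$ and $(F',v')$ so that either
$F = F'$, or $F \subsetneq F'$ and $v' \notin F$.
\end{definition}

The first coordinates occurring in a face $G$ form a chain. The largest
of them is the \emph{carrier} of $G$, and the empty face has empty
carrier. The second coordinates are distinct elements of the carrier,
and $\{(F,v) : v \in F\}$ is a face for every $F \in \Delta$. Thus the
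largest faces of $\Delta$ and of $\sdA(\Delta)$ have the same size.

Let $h_n^\circ$ be the contribution of the faces with carrier $[n]$ to
the sum (\ref{eq:hdef}) for $h_n = h(\sdA(\sigma_n),x)$, so that
$h_0 = h_0^\circ = 1$. Sorting the faces by carrier gives
\begin{equation} \label{eq:carrier}
h(\sdA(\Delta),x) \ = \ \sum_{F \in \Delta} (1-x)^{n-|F|}\,
h^\circ_{|F|}(x)
\end{equation}
whenever the largest faces of $\Delta$ have $n$ elements.

An \emph{alternating partition} of $[n]$ is a sequence of disjoint
nonempty blocks with union $[n]$, colored alternately white and black,
starting with either color. Its \emph{weight} is $x^k$, where $k$ is the
number of elements in black blocks. The following statement is a variant
of \cite[Proposition~5.1]{ABJ22}.

\begin{proposition} \label{prop:count}
For $n \ge 1$, the total weight of the alternating partitions of $[n]$
is $h_n$ for those which start with a white block, and $h_n^\circ$ for
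those which start with a black block. In particular,
$\deg h_n \le n-1$ and $h_n^\circ(x) = x^n h_n(1/x)$.
\end{proposition}

\begin{proof}
By Definition~\ref{def:sdA}, a face with carrier $[n]$ consists of the
vertices $([n],v)$, for $v$ in some nonempty set $E \subseteq [n]$,
together with an arbitrary face of $\sdA(2^{[n] \sm E})$. The faces with
a given $E$ contribute $x^{|E|} h_{n-|E|}$ to $h_n^\circ$. In terms of
$H = \sum_{n \ge 0} h_n t^n/n!$ and
$H^\circ = \sum_{n \ge 0} h_n^\circ t^n/n!$, this says that
$H^\circ = 1 + (e^{xt}-1)H$. Equation~(\ref{eq:carrier}) for simplices
says that $H = e^{(1-x)t} H^\circ$. Hence
$e^t H^\circ = e^{xt} H = H + H^\circ - 1$, and we have
\begin{equation} \label{eq:egf}
H \ = \ 1 + (e^t-1)H^\circ, \qquad H^\circ \ = \ 1 + (e^{xt}-1)H.
\end{equation}
These equations determine $h_n$ and $h_n^\circ$ recursively. They are
also the equations obtained for the two total weights by removing the
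first block. The degree bound holds because the first block is nonempty,
and the last assertion follows by exchanging the colors.
\end{proof}

\section{Face enumeration}
\label{sec:enumerate}

\subsection{The simplex}
\label{sec:simplex}

We sort alternating partitions by the color and the minimum of their
first block. For $n \ge 1$ and $i \in [n]$, let $c_{n,i}$ be the total
weight of those alternating partitions of $[n]$ whose first block is
white with minimum $i$, and let $c_{n,2n+1-i}$ be the total weight of
those whose first block is black with minimum $i$. Set
\[ C_n = (c_{n,1},\dots,c_{n,2n}), \quad
   P_j = c_{n,1} + \cdots + c_{n,j}, \quad
   S_j = c_{n,j} + \cdots + c_{n,2n}, \]
suppressing $n$ in the notation for the partial sums. By
Proposition~\ref{prop:count}, $h_n = P_n$ and $h_n^\circ = S_{n+1}$. The
first three sequences are
\begin{align*}
C_1 &= (1,\ x), \\
C_2 &= (1+x,\ x,\ x,\ x+x^2), \\
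C_3 &= (1+4x+x^2,\ 3x+x^2,\ 2x+x^2,\ x+2x^2,\ x+3x^2,\ x+4x^2+x^3).
\end{align*}

\begin{proposition} \label{prop:rec}
For $n \ge 1$ we have
\begin{equation} \label{eq:rec}
C_{n+1} \ = \ (S_1,\dots,S_{n+1},\, xP_n,\dots,xP_{2n}).
\end{equation}
\end{proposition}

\begin{proof}
Take an alternating partition of $[n+1]$ whose first block has a given
color and minimum $i$. Delete $i$, discard the block if it has become
empty, and lower by one all elements greater than $i$. This is a
bijection onto the alternating partitions of $[n]$ whose first block
either has the other color, or has the same color and minimum at least
$i$. If the given color is white, the weight is unchanged and these
partitions have total weight $S_i$. If it is black, the weight loses a
factor $x$ and they have total weight $P_{2n+1-i}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We claim that $C_n$ is sectorial for every $n \ge 1$. This is clear for
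$C_1 = (1,x)$. If $C_n$ is sectorial, then so is
\begin{equation} \label{eq:D}
(P_n,\dots,P_{2n},S_1,\dots,S_{n+1}),
\end{equation}
by Lemma~\ref{lem:sector}~(c). Applying Lemma~\ref{lem:sector}~(a)
$n+1$ times turns this sequence into $C_{n+1}$, which proves the claim.

The sequence (\ref{eq:D}) begins with $h_n$ and ends with $h_n^\circ$,
and $h_{n+1} = S_1 + \cdots + S_{n+1}$ by (\ref{eq:rec}). So
$(h_n,h_{n+1},h_n^\circ)$ is sectorial, by Lemma~\ref{lem:sector}~(b).
Hence $h_n$ is real-rooted and, by Lemma~\ref{lem:pick}~(a), it
interlaces $h_{n+1}$. The case $n = 0$ is trivial, since
$h_0 = h_1 = 1$.

Let $h_n = a_n + xb_n$ be the symmetric decomposition with respect to
$n-1$ and put $\tilde h_n = x^{n-1} h_n(1/x) = h_n^\circ/x$. Since
$(h_n, x\tilde h_n)$ is sectorial, so is $(x\tilde h_n, xh_n)$, and
hence so is $(\tilde h_n,h_n)$. Thus $\tilde h_n$ interlaces $h_n$.
Moreover, by (\ref{eq:ab}), both
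\[ \frac{(x-1)a_n}{h_n} \ = \ \frac{h_n^\circ}{h_n} - 1
   \qquad \text{and} \qquad
   \frac{(x-1)b_n}{h_n} \ = \ 1 - \frac{\tilde h_n}{h_n} \]
have nonnegative imaginary part on $\HH$. By
Lemma~\ref{lem:pick}~(b), $a_n$ and $b_n$ have nonnegative coefficients
and only real roots.
\end{proof}

\begin{remark} \label{rem:compare} \rm
Choosing the remaining elements of the first block shows that
$c_{n,i} = \sum_k \binom{n-i}{k} h^\circ_{n-1-k}$ for $i \in [n]$. This
is the polynomial $q_{n-i,i-1}$ from the proof of
\cite[Theorem~5.2]{ABJ22}, and the first half of (\ref{eq:rec})
corresponds to the partial sum recurrence used there. The other terms of
$C_n$ are the reciprocals $c_{n,2n+1-i}(x) = x^n c_{n,i}(1/x)$.
Sequences which stay interlacing when extended by their reciprocals also
occur in the work of Br\"and\'en and Vecchi \cite[Section~4]{BV25}.
Refining a polynomial by one entry of the objects it counts, so as to
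obtain a recurrence that preserves interlacing, is the method used by
Savage and Visontai~\cite{SV15} for Eulerian polynomials.
\end{remark}

\subsection{The local $h$-polynomial}
\label{sec:local}

Stanley's local $h$-polynomial~\cite{Sta92} of $\sdA(\sigma_n)$ is, by
definition,
\[ \ell_n \ = \ \sum_{k=0}^n (-1)^{n-k} \binom{n}{k} h_k. \]
It obeys the same recurrence as $h_n$, with different initial data.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
The exponential generating function of the $\ell_n$ is $L = e^{-t}H$.
Eliminating $H^\circ$ from (\ref{eq:egf}) gives
$L = 1 + (e^t-1)(e^{xt}-1)L$. So, for $n \ge 1$, $\ell_n$ is the total
weight of the alternating partitions of $[n]$ which start with a white
block and end with a black one (compare
\cite[Proposition~5.7]{ABJ22}).

For this proof only, define $C_n$, $P_j$ and $S_j$ using just the
alternating partitions which end with a black block. The bijection in
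the proof of Proposition~\ref{prop:rec} preserves the color of the last
block. Hence (\ref{eq:rec}) still holds, and now $\ell_n = P_n$ and
$\ell_{n+1} = S_1 + \cdots + S_{n+1}$. We have $C_2 = (x,x,0,x^2)$, so
for $n = 2$ the sequence (\ref{eq:D}) equals
\[ x \cdot (2,\ 2,\ 2+x,\ 2+x,\ 1+x,\ x), \]
which is sectorial. The induction in the proof of
Theorem~\ref{thm:main} shows that (\ref{eq:D}) is sectorial for all
$n \ge 2$. As before, $(\ell_n,\ell_{n+1})$ is then sectorial and
Lemma~\ref{lem:pick}~(a) applies. The cases $n \le 1$ hold by
convention, since $\ell_0 = 1$ and $\ell_1 = 0$.
\end{proof}

\subsection{Arbitrary complexes}
\label{sec:general}

We return to the notation of Section~\ref{sec:simplex}. For $n \ge 1$,
let $\theta_n = h_n - h(\sdA(\partial\sigma_n),x)$.
Equation~(\ref{eq:carrier}) gives
$h_n = h_n^\circ + (1-x)\,h(\sdA(\partial\sigma_n),x)$. Therefore
$h(\sdA(\partial\sigma_n),x) = a_n$ and $\theta_n = xb_n$; in
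particular, $\theta_1 = 0$. The next result confirms
\cite[Conjecture~5.3]{ABJ22}.

\begin{proposition} \label{prop:theta}
For $n \ge 1$, the polynomial $\theta_{n+1}$ has degree $n$, nonnegative
coefficients and only real roots, and it is interlaced by $h_n$.
\end{proposition}

\begin{proof}
By (\ref{eq:ab}) and (\ref{eq:rec}),
\[ (x-1)\,b_{n+1} \ = \ h_{n+1} - \frac{h^\circ_{n+1}}{x} \ = \
   \sum_{j=1}^{n+1} S_j - \sum_{j=n}^{2n} P_j. \]
Since $S_1 = P_{2n}$ and $P_j + S_{j+1} = S_1$ for $1 \le j < 2n$, this
can be rewritten as
\begin{equation} \label{eq:b}
(x-1)\,b_{n+1} \ = \ \sum_{j=n+1}^{2n} S_j - \sum_{j=1}^{n} P_j.
\end{equation}
The only alternating partition of weight $1$ is the single white block.
Setting $x = 0$ in (\ref{eq:b}) thus gives $b_{n+1}(0) = n$, and by
symmetry $b_{n+1}$ has degree $n-1$.

In the sectorial sequence $(P_1,\dots,P_{2n},S_1,\dots,S_{2n})$, the
terms $P_j$ which appear in (\ref{eq:b}) come no later than
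$h_n = P_n$, and the terms $S_j$ come after it. So
$\im(P_j/h_n) \le 0 \le \im(S_j/h_n)$ on $\HH$ for these terms, and
$(x-1)b_{n+1}/h_n$ has nonnegative imaginary part there. By
Lemma~\ref{lem:pick}~(b), $(b_{n+1},h_n)$ is sectorial. Hence so is
$(h_n,xb_{n+1}) = (h_n,\theta_{n+1})$, and Lemma~\ref{lem:pick}~(a)
completes the proof.
\end{proof}

As observed in~\cite{ABJ22}, this is the missing hypothesis in the
following criterion of Athanasiadis. A triangulation of $\Delta$ is
\emph{uniform} if the face numbers of its restriction to a face $F$ of
$\Delta$ depend only on $|F|$.

\begin{theorem}[{\cite[Theorem~1.2]{Ath22}}] \label{thm:Ath}
Let $\Delta'$ be a uniform triangulation of a $(d-1)$-dimensional
complex $\Delta$ with nonnegative $h$-vector. Let $g_n$ and
$g_n^\partial$ be the $h$-polynomials of the restrictions of $\Delta'$
to a face with $n$ elements and to the boundary of that face. Suppose
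that:
\begin{itemize}
\item[{\rm (i)}] $g_n$ is real-rooted for $n < d$;
\item[{\rm (ii)}] for $1 \le n \le d$, the polynomial
$g_n - g_n^\partial$ either is zero, or is real-rooted of degree $n-1$,
has nonnegative coefficients and is interlaced by $g_{n-1}$.
\end{itemize}
Then $h(\Delta',x)$ is real-rooted.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The complex $\sdA(\Delta)$ is a triangulation of $\Delta$ which
restricts to $\sdA(2^F)$ on each face $F$; see \cite{IJ03,Ko12}. It is
therefore uniform, with $g_n = h_n$ and
$g_n - g_n^\partial = \theta_n$. Conditions (i) and (ii) hold by
Theorem~\ref{thm:main} and Proposition~\ref{prop:theta}.
\end{proof}

\section{Further directions}
\label{sec:direct}

\noindent
1. Dividing the coefficient of $x^k$ in $h_n$ or $\ell_n$ by
$\binom{n}{k}$ gives polynomials which are also expected to be
real-rooted \cite[Conjectures~5.6 and~5.8~(b)]{ABJ22}. The recurrence
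(\ref{eq:rec}) does not seem to be compatible with this normalization,
and we leave these conjectures open.

\medskip
\noindent
2. Proposition~\ref{prop:theta} supplies the part of the \emph{strong
interlacing property} of Athanasiadis and Tzanaki~\cite{AT21} which had
not been verified for antiprism triangulations. Their results on
symmetric decompositions under that hypothesis now apply to
$\sdA(\Delta)$.

\medskip
\noindent
3. The last section of~\cite{ABJ22} considers triangulations which use
the antiprism construction in some dimensions and coning in the others.
Do their $h$-polynomials admit a refinement with a partial sum
recurrence similar to (\ref{eq:rec})?

\end{document}
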